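\documentclass[12pt]{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
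\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Kab}{K^{\mathrm{ab}}}
\newcommand{\E}{\mathrm{ell}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Xe}{\widetilde{\chi}^{\E}}
\newcommand{\Xc}{\widetilde{\chi}^{\cyc}}

\title[Factorizations of elliptic Soul\'e characters]{On factorizations of elliptic Soul\'e characters for all CM elliptic curves and all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishii and Goto factored the elliptic Soul\'e characters with values in Tate twists into Bernoulli numbers and cyclotomic Soul\'e characters, for maximal orders of class number one and split primes $p\geq 5$. In this paper, we compute the cyclotomic part of these characters for every CM elliptic curve, every prime and every torsion point. We show that the character of a once-punctured curve is a combination of cyclotomic Soul\'e characters exactly when its CM discriminant has one class per genus. We also determine the root of unity in Kersey's formula for norms of elliptic units. This refines a congruence of Ishii and Goto in Iwasawa cohomology to an equality, whose additional term is given by $p$-adic logarithms.
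\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{1}

Let $K\subset\CC$ be an imaginary quadratic field, $O$ an order of $K$ with discriminant $D$, $p$ a prime and $m\geq 2$ an integer. The class number and the conductor of $O$ are arbitrary, and $p$ may be $2$ or $3$, inert, ramified, or a divisor of the conductor. The elliptic curves with endomorphism ring $O$ are the curves $E_L=\CC/L$, where $L\subset K$ runs over representatives of $\Pic(O)$. Nakamura \cite[Theorem A]{Na95} showed that Kummer characters of values of the fundamental theta function $\theta(z,L)$ (cf.\ Section \ref{2.1}) govern the Galois action on the metabelian pro-$p$ fundamental group of $E_L\setminus\{0\}$. One of these characters takes values in the Tate twist $\Z_p(m)$. Our aim is to compute its cyclotomic part and to decide when it has no other part.

We trivialize Tate twists by $\boldsymbol{\zeta}=(\zeta_{p^n})_n$, where $\zeta_M=e^{2\pi i/M}$, and work in the space
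\[
\mathcal{H}\coloneqq\mathrm{Hom}_{\mathrm{cont}}(G_{\Kab},\overline{\Q}_p(m))
\]
with its natural action of $\Gamma\coloneqq\gal(\Kab/K)$. For $u\in(\Kab)^\times$, let $\kappa(u)\in\mathcal{H}$ be the $\Z_p$-valued character given by $\zeta_{p^n}^{\kappa(u)(\sigma)}=\sigma(u^{1/p^n})/u^{1/p^n}$. It is zero if $u$ is a root of unity.

\begin{dfn}\label{dfn:main}
For an invertible $O$-ideal $L$, let $Q_L(x)\coloneqq\N x/\N L$ be its quadratic form. For such an $L$, and for a primitive Dirichlet character $\xi$ of conductor $M$, we put
\begin{align*}
\Xe_m(L)&\coloneqq\lim_{n\to\infty}\sum_{0\neq x\in L/p^nL}Q_L(x)^{m-1}\,\kappa(\theta(x,p^nL)),\\
\Xc_m(\xi)&\coloneqq\lim_{n\to\infty}\sum_{0<b<Mp^n}\xi(b)\,b^{m-1}\,\kappa(1-\zeta_{Mp^n}^b).
\end{align*}
These are the \emph{elliptic} and the \emph{cyclotomic Soul\'e characters}; see Section \ref{2.3} for the convergence. An element of $\mathcal{H}$ is \emph{cyclotomic} if it is a $\overline{\Q}_p$-linear combination of the $\Xc_m(\xi)$.
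\end{dfn}

\begin{rmk}[Relation to {\cite{Na95}} and {\cite{IG}}]\label{rmk:relation}\,
\begin{enumerate}
\item Summing only over $x\notin pL$ gives $(1-p^{2m-2})\Xe_m(L)$. If $Q_L^{m-1}=\sum c_{ij}X^iY^j$ in a basis of $L$, this is the combination $\sum c_{ij}\kappa_{i,j}$ of Nakamura's characters \cite[(3.11.5)]{Na95}.
\item In the setting of Ishii and Goto \cite{IG}, their characters are related to ours by
\[
\Xe_m(O_K)=\frac{\chi^{\E}_m}{1-p^{2m-2}},\quad
\Xc_m(1)=\frac{\chi_m}{1-p^{m-1}},\quad
\Xc_m(\chi_K)=\frac{2\chi_m^{(d_K)}}{1-p^{m-1}},
\]
where $m$ is odd in the second equality and even in the third.
\item Restricting to $G_{\Kab}$ loses nothing. Suppose that $K(\mu_{p^\infty})\subset F\subset\Kab$, and that a character $G_F\to\overline{\Q}_p(m)$ is equivariant under an open subgroup of $G_K$ and vanishes on $G_{\Kab}$. Then it is zero, because conjugation acts trivially on $\gal(\Kab/F)$.
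\end{enumerate}
\end{rmk}

In this notation, the main theorem of Ishii and Goto \cite[Theorem 1.7]{IG} says that
\begin{equation}\label{eq:IG}
\Xe_m(O_K)=
\begin{dcases}
-3w_K\frac{B_m}{m}\,\Xc_m(\chi_K)&\text{if $m$ is even,}\\
-3w_K\frac{B_{m,\chi_K}}{m}\,\Xc_m(1)&\text{if $m$ is odd,}
\end{dcases}
\end{equation}
provided that $K$ is one of the nine fields of class number one and $p\geq5$ splits in $K$. Ishii \cite{Is26} has applied this formula to Galois Lie algebras. The local formulas since obtained by Goto--Ishii \cite{GI} and Sano--Venjakob \cite{SV} keep the same hypotheses on $K$ and $p$.

For a general order, the formula is indexed by genus characters. Consider a decomposition
\begin{equation}\label{eq:dec}
D=d_1d_2f^2,\qquad (-1)^md_1>0,
\end{equation}
where $d_1,d_2$ are fundamental discriminants ($1$ is allowed) and $f\geq1$. It defines a character $\psi_{d_1,d_2}$ of $\Pic(O)$, whose value at an ideal $\fb$ prime to $D$ is $\chi_{d_1}(\N\fb)=\chi_{d_2}(\N\fb)$. Each character of $\Pic(O)/\Pic(O)^2$ arises from exactly one such decomposition, cf.\ \cite{KM20}. With $\mu$ the M\"obius function, we put
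\[
C_m(d_1,d_2,f)\coloneqq\sum_{abc\mid f}\mu(a)\mu(b)\chi_{d_1}(a)\chi_{d_2}(b)(ab)^{m-1}c^{2m-1},
\]
which is $1$ when $O$ is maximal. Our main result removes all the hypotheses of \eqref{eq:IG} and shows that no further factorization exists.

\begin{thm}[cf.\ Sections \ref{3.1} and \ref{3.2}]\label{thm:main}
For every order $O$, every prime $p$ and every $m\geq2$, the following assertions hold.
\begin{enumerate}
\item For each decomposition \eqref{eq:dec}, we have
\[
\sum_{L\in\Pic(O)}\psi_{d_1,d_2}(L)\,\Xe_m(L)
=-3w_O\cdot C_m(d_1,d_2,f)\cdot\frac{B_{m,\chi_{d_1}}}{m}\cdot\Xc_m(\chi_{d_2}).
\]
\item The characters $\Xe_m(L)$, $L\in\Pic(O)$, are linearly independent over $\overline{\Q}_p$. A combination $\sum_La_L\Xe_m(L)$ is cyclotomic if and only if $a_L$ depends only on the genus of $L$.
\item A single character $\Xe_m(L)$ is cyclotomic if and only if $\Pic(O)^2=1$. In that case
\[
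\Xe_m(L)=-\frac{3w_O}{h_O}\sum\psi_{d_1,d_2}(L)\,C_m(d_1,d_2,f)\,\frac{B_{m,\chi_{d_1}}}{m}\,\Xc_m(\chi_{d_2}),
\]
where the sum is over the decompositions \eqref{eq:dec}.
\end{enumerate}
\end{thm}

The condition in (3) says that $D$ has one class per genus. There are finitely many such $D$ by Chowla \cite{Ch34}, and $101$ are known.

We deduce Theorem \ref{thm:main} from a result which also covers all torsion points. Let $\mathcal{S}$ be the space of locally constant, compactly supported functions $\phi\colon\widehat{K}\to\overline{\Q}$ on the finite ad\`eles. For $\phi\in\mathcal{S}$, choose a lattice $L$ of periods of $\phi$ and put
\[
\Xe_m(\phi)\coloneqq\lim_{n\to\infty}\sum_{0\neq x\in K/p^nL}\phi(x)\,(\N x)^{m-1}\,\kappa(\theta(x,p^nL)).
\]
The characteristic function of $t+\widehat{L}$ gives the character attached to a torsion point $t$ of $E_L$. For a character $\psi$ of $\Gamma\cong\widehat{K}^\times/K^\times$ of finite order, put
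\[
P_m(\phi,\psi)\coloneqq\left.\frac{1}{L(s,\psi)}\int_{\widehat{K}^\times}\phi(g)\psi(g)|g|^s\,dg\,\right|_{s=1-m},
\]
where $\widehat{K}^\times/K^\times$ has volume one. The function of $s$ on the right is a finite $\overline{\Q}$-linear combination of functions $q^{-s}$ with $q\in\Q_{>0}$, so $P_m(\phi,\psi)$ is an algebraic number.

\begin{thm}[cf.\ Sections \ref{2.3}, \ref{3.1} and \ref{3.2}]\label{thm:torsion}
For every $K$, $p$ and $m\geq2$, there are elements $z_m(\psi)\in\mathcal{H}$, on which $\Gamma$ acts through $\psi^{-1}$, with the following properties.
\begin{enumerate}
\item For every $\phi\in\mathcal{S}$, we have the finite expansion $\Xe_m(\phi)=\sum_\psi P_m(\phi,\psi)\,z_m(\psi)$.
\item Suppose that $\psi$ extends to $G_\Q$. Let $\xi,\xi'$ be its two extensions, regarded as primitive Dirichlet characters and ordered so that $\xi(-1)=(-1)^m$. Then
\[
z_m(\psi)=-3\cdot\frac{B_{m,\xi}}{m}\cdot\Xc_m(\xi').
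\]
\item No $z_m(\psi)$ is zero. The character $\Xe_m(\phi)$ is cyclotomic if and only if $P_m(\phi,\psi)=0$ for every $\psi$ which does not extend to $G_\Q$.
\end{enumerate}
\end{thm}

\begin{rmk}
Assertion (2) is a counterpart of $L(s,\psi)=L(s,\xi)L(s,\xi')$ and of Gross's factorization of $p$-adic $L$-functions \cite{Gr80}. Its shape is what one expects from the regulator formulas of Beilinson and Deninger and their \'etale realizations (see \cite{HK03,JL}), but our proof uses no $K$-theory. The non-vanishing in (3) follows from the main conjecture by a known argument, cf.\ \cite{Ki01,JL,Is23}. We include that argument because we need it for all $p$ and $\psi$.
\end{rmk}

Ishii and Goto derive \eqref{eq:IG} from a formula of Kersey \cite{Ke80} for the absolute value of the norm of an elliptic unit. For this reason their identity in Iwasawa cohomology \cite[Theorem 3.4]{IG} holds only modulo the class of $\boldsymbol{\zeta}$, and the exact identity is left open in \cite[Remark 3.5 (1)]{IG}. Our third theorem gives the norm itself, at every level. For an ideal $\fa$ of $O_K$ and an integer $r\geq1$, put
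\[
\theta_\fa(z,L)\coloneqq\frac{\theta(z,L)^{\N\fa}}{\theta(z,\fa^{-1}L)},\qquad
\beta_r(x)\coloneqq rB_1(\{x\})-B_1(\{rx\})=\lfloor r\{x\}\rfloor-\frac{r-1}{2}.
\]

\begin{thm}[cf.\ Section \ref{2.2}]\label{thm:exact}
Let $M\geq3$ be an integer, $M'=\mathrm{lcm}(M,d_K)$, $\fa$ an ideal of $O_K$ prime to $2M'$, and $r=\N\fa$. Let $\gamma$ be the generator of $(\fa/\bar{\fa})^{[K(M):K(\mu_M)]}$ which is congruent to $1$ modulo $M$. Then
\begin{multline*}
\N_{K(M)/K(\mu_M)}\,\theta_\fa(1/M,O_K)\\
=\sgn(\gamma)\,\zeta_M^{3r\lambda(\gamma)}\prod_{\substack{a,b\in\Z/M'\Z\\ ab\equiv1\bmod M}}(1-\zeta_{M'}^b)^{-3(\chi_K(a)+\chi_K(b))\beta_r(a/M')}.
\end{multline*}
Here $\sgn(\gamma)$ is the sign of multiplication by $\gamma$ as a permutation of $O_K/2O_K$, and
\[
\lambda(\gamma)\coloneqq\frac{\gamma-\bar{\gamma}}{M\sqrt{-d_K}}\bmod M.
\]
\end{thm}

We give two corollaries. The first one supplies the missing term in Iwasawa cohomology, which is nonzero in general.

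\begin{cor}[cf.\ Corollary \ref{cor:Iwasawa}]
The congruence \cite[Theorem 3.4]{IG} holds for every $K$ and every odd prime $p\nmid d_K$. Its left side exceeds its right side by $t_\fa$ times the class of $\boldsymbol{\zeta}$, where
\begin{equation}\label{eq:t}
t_\fa\coloneqq3\N\fa\left(\frac{2h_K}{w_K}\Bigl(1-\frac{\chi_K(p)}{p}\Bigr)\frac{\log_p(\fa/\bar{\fa})}{\sqrt{-d_K}}+\frac{\varphi(d_K)}{2d_K}\Bigl(1-\frac1p\Bigr)\log_p\N\fa\right).
\end{equation}
Here $\log_p(\fa/\bar{\fa})\coloneqq h_K^{-1}\log_p(\alpha/\bar{\alpha})\in K\otimes\Q_p$ for a generator $\alpha$ of $\fa^{h_K}$.
\end{cor}

The second one identifies the traces of elliptic Soul\'e characters with the coefficients $H(m,N)$ of Cohen's Eisenstein series of weight $m+\frac12$ \cite{Co75}.

\begin{cor}[cf.\ Section \ref{3.3}]\label{cor:Cohen}
For every odd $m\geq3$ and every prime $p$, we have
\[
\sum_{O\subset O'\subset O_K}\frac{[O':O]^{m-1}}{w_{O'}}\sum_{L\in\Pic(O')}\Xe_m(L)=3H(m,|D|)\cdot\Xc_m(1).
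\]
\end{cor}

The strategy is as follows. As in \cite{IG}, the analytic input is Kersey's formula, and we pass to Kummer characters by taking $p$-adic moments. In \cite{IG}, the splitting of $p$ is used to sort torsion points into Galois orbits. We avoid any such sorting by viewing $\phi\mapsto\Xe_m(\phi)$ as a distribution on $\widehat{K}$. By the reciprocity law, each of its $\psi$-components is homogeneous under $\widehat{K}^\times$, and hence proportional to Tate's zeta integral. It is then enough to compute with one convenient $\phi$. For Theorem \ref{thm:exact}, we compare the norms attached to $\fa$ and to $\bar{\fa}$. Their quotient is a product of quasi-periodicity factors, which we evaluate as one evaluates a transfer map.

Section \ref{2.1} collects properties of the theta function. Section \ref{2.2} contains the proof of Theorem \ref{thm:exact}, and Section \ref{2.3} the construction of $z_m(\psi)$. We prove the factorization formulas in Section \ref{3.1}, their converses in Section \ref{3.2} and the corollaries in Section \ref{3.3}.

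\subsection*{Notation}
\begin{itemize}
\item We regard $\overline{\Q}$ as a subfield of $\CC$ and fix an embedding $\overline{\Q}\hookrightarrow\overline{\Q}_p$. The $p$-adic cyclotomic character is $\varepsilon$. We write $B_1(x)=x-\frac12$, $\{x\}$ for the fractional part, $B_{m,\xi}$ for generalized Bernoulli numbers, $\varphi$ for Euler's function and $\chi_d$ for the Kronecker character of $d$.
\item The discriminant of $K$ is $-d_K$, and $\sqrt{-d_K}=i\sqrt{d_K}$, $\chi_K=\chi_{-d_K}$. We put $w_O=|O^\times|$ and $h_O=|\Pic(O)|$, and write $w_K,h_K$ when $O=O_K$. The ray class group and the ray class field modulo $\fm$ are $\Cl(\fm)$ and $K(\fm)$, and $\sigma_\fb$ is the Artin symbol of $\fb$.
\item We put $\widehat{X}=X\otimes\widehat{\Z}$. For $g\in\widehat{K}^\times$, $|g|$ is the id\`ele norm and $[g]\in\Gamma$ is the Artin symbol, normalized so that uniformizers give arithmetic Frobenius elements. We write $\psi(g)=\psi([g])$ and $\psi(\fb)=\psi(\sigma_\fb)$, with $\psi(\fl)=0$ if $\psi$ ramifies at $\fl$.
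\end{itemize}

\section{Preliminaries}\label{2}

\subsection{Values of the fundamental theta function}\label{2.1}

For a lattice $L\subset\CC$, let $\sigma(z,L)$ be the Weierstrass $\sigma$-function, $\Delta(L)$ the discriminant and $\eta(z,L)$ the $\mathbb{R}$-linear extension of the quasi-period map. The Klein form and the fundamental theta function are
\[
\fk(z,L)\coloneqq e^{-\eta(z,L)z/2}\sigma(z,L),\qquad\theta(z,L)\coloneqq\Delta(L)\,\fk(z,L)^{12},
\]
cf.\ \cite[Chapter 2, \S1]{KL81} and \cite[II.2.1]{dS87}. We have $\fk(cz,cL)=c\,\fk(z,L)$ and $\theta(cz,cL)=\theta(z,L)$ for $c\in\CC^\times$. Replacing $(z,L)$ by $(\bar z,\bar L)$ conjugates both values. Since $\eta(z,L)-\pi\bar z/\mathrm{Area}(\CC/L)$ is $\CC$-linear, the transformation law of $\sigma$ gives
\begin{equation}\label{eq:period}
\fk(z+\omega,L)=\pm\exp\left(\frac{\pi(\bar{\omega}z-\omega\bar z)}{2\,\mathrm{Area}(\CC/L)}\right)\fk(z,L)\qquad(\omega\in L).
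\end{equation}
We write $u\sim v$ if $u/v$ is a root of unity.

\begin{lmm}\label{lmm:theta}
Let $L\subset K$ be a lattice, $z\in K\setminus L$ and $U=z+\widehat{L}$.
\begin{enumerate}
\item The value $\theta(z,L)$ lies in $(\Kab)^\times$. Up to roots of unity it depends only on $U$, and we denote it by $\theta(U)$.
\item If $L'\subset L$ is a sublattice and $U_1,\dots,U_k$ are the cosets of $\widehat{L'}$ in $U$, then $\theta(U)\sim\prod_j\theta(U_j)$.
\item For $g\in\widehat{K}^\times$, we have $[g]\theta(U)\sim\theta(g^{-1}U)$.
\item The analytic continuation of $\sum_{x\in z+L}(\N x)^{-s}$ vanishes at $s=0$, and its derivative there is $-\frac16\log|\theta(z,L)|$.
\end{enumerate}
\end{lmm}

\begin{proof}
The number $\theta(z,L)$ is a CM value of the twelfth power of a Siegel function, which is a modular function with cyclotomic Fourier coefficients \cite[Chapter 2, \S1]{KL81}. So (1) follows from \cite[Theorem 6.31]{Sh71} and \eqref{eq:period}. Assertion (2) is the distribution relation \cite[Chapter 2, Theorem 4.1]{KL81}, and (4) is Kronecker's second limit formula, cf.\ \cite{St80}.

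For (3), choose an integer $a>1$ with $(a-1)z\in L$. Then
\[
\theta(z,L)^{a^2-1}\sim\frac{\theta(z,L)^{a^2}}{\theta(az,L)}=a^{-12}\Delta(L)^{a^2-1}\prod_{0\neq t\in a^{-1}L/L}(\wp(z,L)-\wp(t,L))^{-6}.
\]
The right side depends only on the isomorphism class of the pair $(\CC/L,z)$, and its formation commutes with automorphisms of $\CC$. By the main theorem of complex multiplication, which holds for every lattice in $K$ \cite[Theorem 5.4]{Sh71}, an automorphism inducing $[g]$ carries the pair given by $U$ to the pair given by $g^{-1}U$.
\end{proof}

We call an ideal $\fm$ of $O_K$ \emph{admissible} if $O_K^\times\to(O_K/\fm)^\times$ is injective. Every integer $M\geq3$ generates an admissible ideal. For such an $\fm$ and an integral ideal $\fb$ prime to $\fm$, we put
\[
\Theta_\fm(\fb)\coloneqq\theta(1,\fm\fb^{-1}).
\]
Up to roots of unity, this depends only on the class of $\fb$ in $\Cl(\fm)$. If $\fa$ is also prime to $\fm$, then by \cite[II.2.4]{dS87} we have $\theta_\fa(1,\fm)\in K(\fm)^\times$ and the exact equality
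\begin{equation}\label{eq:artin}
\sigma_\fb\,\theta_\fa(1,\fm)=\Theta_\fm(\fb)^{\N\fa}/\Theta_\fm(\fa\fb).
\end{equation}

\subsection{Norms of elliptic units to cyclotomic fields}\label{2.2}

Throughout this section, $M\geq3$ and $M'=\mathrm{lcm}(M,d_K)$. For $c\in(\Z/M\Z)^\times$, we define, up to roots of unity,
\[
V_M(c)\coloneqq\prod_{\fb\in\Cl(M),\ \N\fb\equiv c\bmod M}\Theta_M(\fb),
\]
and we let $I(c)$ be the set of pairs $(a,b)\in(\Z/M'\Z)^2$ with $ab\equiv c\bmod M$. Complex conjugation permutes the classes in the product. Hence $\overline{V_M(c)}\sim V_M(c)$, and therefore
\begin{equation}\label{eq:real}
V_M(c)\sim|V_M(c)|.
\end{equation}
We first recall Kersey's formula, with a proof in the form we need.

\begin{prp}[cf.\ Kersey {\cite[Theorem 4.1]{Ke80}}]\label{prp:Kersey}
We have
\[
\log|V_M(c)|=-3\sum_{(a,b)\in I(c)}(\chi_K(a)+\chi_K(b))B_1(\{a/M'\})\log|1-\zeta_{M'}^b|.
\]
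If $r\geq1$ is odd and prime to $M'$, and $\chi_K(r)=1$, then
\begin{equation}\label{eq:Kersey}
\left|\frac{V_M(c)^r}{V_M(rc)}\right|=\prod_{(a,b)\in I(c)}(1-\zeta_{M'}^b)^{-3(\chi_K(a)+\chi_K(b))\beta_r(a/M')}.
\end{equation}
\end{prp}

\begin{proof}
Let $Z_a(s)$ be the sum of $k^{-s}$ over the positive integers $k\equiv a\bmod M'$. The number of ideals of norm $k$ is $\sum_{a\mid k}\chi_K(a)$, so
\[
\sum_{\fb\subset O_K,\ \N\fb\equiv c\bmod M}\N\fb^{-s}=\sum_{(a,b)\in I(c)}\chi_K(a)Z_a(s)Z_b(s).
\]
We differentiate at $s=0$. The map $x\mapsto x\fb$ is a bijection from $1+M\fb^{-1}$ to the set of integral ideals in the ray class of $\fb$. By Lemma \ref{lmm:theta} (4), the left side therefore gives $-\frac16\log|V_M(c)|$. The right side gives
\[
\sum_{(a,b)\in I(c)}(\chi_K(a)+\chi_K(b))Z_a(0)Z_b'(0).
\]
Both $\chi_K(a)$ and $Z_a(0)=-B_1(\{a/M'\})$ are odd functions of $a\neq0$. Using the involution $(a,b)\mapsto(-a,-b)$, we may replace $Z_b'(0)$ by $\frac12(Z_b'(0)+Z_{-b}'(0))$, which equals $-\frac12\log|1-\zeta_{M'}^b|$ by Lerch's formula. This proves the first assertion.

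Substituting $ra$ for $a$ in the formula for $V_M(rc)$ shows that the two sides of \eqref{eq:Kersey} have the same absolute value. The exponents on the right are integers and are invariant under the involution, which has no fixed point. So the right side is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $H$ be the kernel of $\N\colon\Cl(M)\to(\Z/M\Z)^\times$, which corresponds to $\gal(K(M)/K(\mu_M))$. The class of $\fa/\bar{\fa}$ lies in $H$, so $\gamma$ exists. It is unique because $(M)$ is admissible. Choose a set $R$ of integral ideals prime to $2M$ representing $H$. By \eqref{eq:artin}, the norm in question is
\[
u_\fa=\prod_{\fb\in R}\Theta_M(\fb)^r/\Theta_M(\fa\fb)\sim V_M(1)^r/V_M(r).
\]
Since $\chi_K(r)=1$, formula \eqref{eq:Kersey} gives $|u_\fa|$. It remains to prove that $u_\fa/|u_\fa|=\sgn(\gamma)\zeta_M^{3r\lambda(\gamma)}$.

We construct a square root of $\Theta_M$. Let $t_1,t_2,t_3$ be the nonzero elements of $\frac12O_K/O_K$. For an integral ideal $\fb$ prime to $2M$, they also represent the points of order two of $\CC/\fb^{-1}$. Put $e_j=\wp(t_j,\fb^{-1})$ and
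\[
\vartheta(\fb)\coloneqq4(e_1-e_2)(e_2-e_3)(e_3-e_1)\,\fk(1/M,\fb^{-1})^6.
\]
Then $\vartheta(\fb)^2=\Theta_M(\fb)$. Moreover $\overline{\vartheta(\fb)}=\pm\vartheta(\bar{\fb})$, where the sign is that of complex conjugation acting on $\{t_1,t_2,t_3\}$ and does not depend on $\fb$.

Suppose that $\delta\in K^\times$ is congruent to $1$ modulo $M$, and that $\delta\fb$ is again integral and prime to $2M$. We claim that
\begin{equation}\label{eq:vartheta}
\vartheta(\delta\fb)=\sgn(\delta)\,\zeta_M^{-3\N\fb\cdot\lambda(\delta)}\,\vartheta(\fb).
\end{equation}
By homogeneity, $\vartheta(\delta\fb)$ is given by the formula for $\vartheta(\fb)$ with $t_j$ and $1/M$ replaced by $\delta t_j$ and $\delta/M$. The first replacement contributes $\sgn(\delta)$. For the second, write $\delta/M=1/M+y$, so that $y\in\fb^{-1}$. As $\pi/\mathrm{Area}(\CC/\fb^{-1})=2\pi i\,\N\fb/\sqrt{-d_K}$, the sixth power of the factor in \eqref{eq:period} is
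\[
\exp\left(3\cdot2\pi i\,\N\fb\cdot\frac{\bar y-y}{M\sqrt{-d_K}}\right)=\zeta_M^{-3\N\fb\cdot\lambda(\delta)}.
\]
This proves \eqref{eq:vartheta}. Note also that $\lambda(\delta\delta')=\lambda(\delta)+\lambda(\delta')$ in $\Z/M\Z$.

Now put $v_\fa\coloneqq\prod_{\fb\in R}\vartheta(\fb)^r/\vartheta(\fa\fb)$, so that $v_\fa^2=u_\fa$. Since $r$ is odd, \eqref{eq:vartheta} shows that $v_\fa$ does not depend on $R$. The conjugate set $\bar R$ also represents $H$, so $\overline{v_\fa}=v_{\bar{\fa}}$. Consequently
\[
\frac{u_\fa}{|u_\fa|}=\frac{v_\fa}{v_{\bar{\fa}}}=\prod_{\fb\in R}\frac{\vartheta(\bar{\fa}\fb)}{\vartheta(\fa\fb)}.
\]
There is a permutation $\fb\mapsto\fb'$ of $R$ such that $\fa\fb=\delta_\fb\,\bar{\fa}\fb'$ with $\delta_\fb\equiv1\bmod M$. Multiplying these relations gives $\prod_\fb\delta_\fb=\gamma$. Since $\N(\bar{\fa}\fb')\equiv r\bmod M$, formula \eqref{eq:vartheta} gives
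\[
\vartheta(\bar{\fa}\fb')/\vartheta(\fa\fb)=\sgn(\delta_\fb)\,\zeta_M^{3r\lambda(\delta_\fb)}.
\]
The product over $\fb\in R$ is $\sgn(\gamma)\zeta_M^{3r\lambda(\gamma)}$, as required.
\end{proof}

\begin{rmk}\label{rmk:even}
If $\fa$ is only assumed prime to $M'$, the same argument with $\Theta_M$ in place of $\vartheta$ gives $u_\fa/\overline{u_\fa}=\zeta_M^{6r\lambda(\gamma)}$. Thus the square of the formula, in which the sign disappears and all exponents are integers, remains valid.
\end{rmk}

\begin{ex}
For $K=\Q(i)$, $M=5$ and $\fa=(3+2i)$, we have $K(5)=K(\mu_5)$ and $\gamma=(-12+5i)/13$. The root of unity in Theorem \ref{thm:exact} is $-\zeta_5^3$.
\end{ex}

\subsection{Kummer measures and zeta integrals}\label{2.3}

We describe Soul\'e characters as moments of measures, a point of view used in \cite{Na95,Ki13}. By Lemma \ref{lmm:theta} (2) and the distribution relation for cyclotomic units, the rules
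\[
\nu^{\E}(U)\coloneqq\kappa(\theta(U)),\qquad\nu^{\cyc}(b+M\widehat{\Z})\coloneqq\kappa(1-\zeta_M^b)
\]
define finitely additive functions on the compact open subsets of $\widehat{K}\setminus\{0\}$ and of $\widehat{\Z}\setminus\{0\}$. Their values are $\Z_p$-valued characters, so they are bounded. A continuous compactly supported function which vanishes at $0$ is a uniform limit of locally constant functions vanishing near $0$, and can therefore be integrated. The sums in Section \ref{1} are Riemann sums for
\[
\Xe_m(\phi)=\int_{\widehat{K}}\phi(x)\,\N(x_p)^{m-1}\,d\nu^{\E}(x),\qquad
\Xc_m(\xi)=\int_{\widehat{\Z}}\xi(b)\,b_p^{m-1}\,d\nu^{\cyc}(b),
\]
where the subscript denotes the component at $p$. In particular, they converge, and the limits are independent of all choices. We have $\Xe_m(L)=(\N L)^{1-m}\Xe_m(1_{\widehat{L}})$.

Since $\nu^{\cyc}(kU)=\nu^{\cyc}(U)$ for every integer $k\geq1$, the second integral taken over $k\widehat{\Z}$ is $\xi(k)k^{m-1}\Xc_m(\xi)$. If $M$ is divisible by $p$ and by the conductor of $\xi$, inclusion and exclusion gives
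\begin{equation}\label{eq:cycEuler}
\lim_{n\to\infty}\sum_{b\in(\Z/Mp^n\Z)^\times}\xi(b)b^{m-1}\kappa(1-\zeta_{Mp^n}^b)=\prod_{\ell\mid M}(1-\xi(\ell)\ell^{m-1})\cdot\Xc_m(\xi).
\end{equation}

\begin{lmm}\label{lmm:action}
For $g\in\widehat{K}^\times$ and $\phi\in\mathcal{S}$, put $\phi_g(x)\coloneqq\phi(gx)$. Then
\[
[g]\Xe_m(\phi)=|g|^{1-m}\Xe_m(\phi_g),\qquad[g]\Xe_m(L)=\Xe_m(g^{-1}L).
\]
Moreover, $\Gamma$ acts on $\Xc_m(\xi)$ through the restriction of $\xi^{-1}$.
\end{lmm}

\begin{proof}
For $\sigma\in\Gamma$, we have $\sigma\kappa(u)=\varepsilon(\sigma)^{m-1}\kappa(\sigma u)$ in $\mathcal{H}$. By Lemma \ref{lmm:theta} (3),
\[
[g]\Xe_m(\phi)=\varepsilon([g])^{m-1}\int_{\widehat{K}}\phi(gx)\,\N(g_px_p)^{m-1}\,d\nu^{\E}(x).
\]
Class field theory gives $\varepsilon([g])\N(g_p)=|g|^{-1}$, whence the first formula. The second follows since $\N(g^{-1}L)=|g|\,\N L$. If $\sigma$ acts on the roots of unity by $t\in\widehat{\Z}^\times$, then $\sigma\nu^{\cyc}(U)=t_p^{m-1}\nu^{\cyc}(tU)$, and the last assertion follows in the same way.
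\end{proof}

In particular, $\Xe_m(\phi)$ has an open stabilizer in $\Gamma$. On vectors with open stabilizer, $e_\psi\coloneqq\int_\Gamma\psi(\sigma)\sigma\,d\sigma$ is the projector to the $\psi^{-1}$-eigenspace, and each such vector is the finite sum of its projections. So the next proposition implies Theorem \ref{thm:torsion} (1). Its proof rests on the uniqueness of homogeneous distributions, an idea due to Weil \cite{We66}.

\begin{prp}\label{prp:z}
There is a unique $z_m(\psi)\in\mathcal{H}$ such that
\[
e_\psi\Xe_m(\phi)=P_m(\phi,\psi)\,z_m(\psi)\qquad\text{for all $\phi\in\mathcal{S}$.}
\]
If $\fm$ is admissible and divisible by $p$ and by the conductor of $\psi$, then
\begin{equation}\label{eq:z}
\prod_{\fl\mid\fm}(1-\psi(\fl)\N\fl^{m-1})\cdot z_m(\psi)=\lim_{n\to\infty}\sum_{\fb\in\Cl(\fm p^n)}\psi(\fb)\,\N\fb^{m-1}\,\kappa(\Theta_{\fm p^n}(\fb)).
\end{equation}
\end{prp}

\begin{proof}
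Put $\omega(g)=\psi(g)^{-1}|g|^{m-1}$, and let $\mathcal{S}_\omega$ be the quotient of $\mathcal{S}$ by the span of the functions $\phi_g-\omega(g)\phi$. The map $\phi\mapsto e_\psi\Xe_m(\phi)$ factors through $\mathcal{S}_\omega$ by Lemma \ref{lmm:action}, and $\phi\mapsto P_m(\phi,\psi)$ does so by a change of variable.

We claim that $\dim\mathcal{S}_\omega\leq1$. As $\mathcal{S}$ is the restricted tensor product of the local spaces $\mathcal{S}(K_v)$, it suffices to prove the analogous bound at each finite place $v$. Let $\varpi$ be a uniformizer. Since $m\geq2$, we have $\omega(\varpi)\neq1$. So every $\phi\in\mathcal{S}(K_v)$ has the same class as $(\omega(\varpi)-1)^{-1}(\phi_\varpi-\phi)$, which has compact support in $K_v^\times$. Any two functions of the latter kind are combinations of translates of $1_W$ for a single small open subgroup $W\subset K_v^\times$. Their classes are thus multiples of the class of $1_W$, and the claim follows.

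Let $\phi$ be the characteristic function of $1+\widehat{\fm}$. The group of unit id\`eles congruent to $1$ modulo $\fm$ has volume $|\Cl(\fm)|^{-1}$, so
\[
P_m(\phi,\psi)=|\Cl(\fm)|^{-1}\prod_{\fl\mid\fm}(1-\psi(\fl)\N\fl^{m-1})\neq0.
\]
Together with the claim, this proves the first assertion.

Let $\fc$ be an integral ideal prime to $\fm$. We apply Lemma \ref{lmm:action} to an id\`ele which generates $\fc$ and has component $1$ at the primes dividing $\fm$, and obtain
\[
\sigma_\fc\Xe_m(\phi)=\lim_{n\to\infty}\sum_{x\in(1+\fm\fc^{-1})/p^n\fm\fc^{-1}}\N(x\fc)^{m-1}\,\kappa(\theta(x,p^n\fm\fc^{-1})).
\]
Here $\theta(x,p^n\fm\fc^{-1})=\Theta_{\fm p^n}(x\fc)$, and $x\fc$ runs once through the classes of $\Cl(\fm p^n)$ above the class of $\fc$. Multiplying by $\psi(\fc)$ and summing over $\fc\in\Cl(\fm)$ gives \eqref{eq:z}.
\end{proof}

\section{The cyclotomic part of elliptic Soul\'e characters}\label{3}

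\subsection{Proofs of the factorization formulas}\label{3.1}

\begin{proof}[Proof of Theorem \ref{thm:torsion} (2)]
Let $M$ be a common multiple of $p$, $d_K$ and the conductor of $\xi$. Put $M_n=Mp^n$ and $r=1+2M$. For $a$ prime to $M$ we have $\xi'(a)=\xi(a)\chi_K(a)$, and for $\fb$ prime to $M$ we have $\psi(\fb)=\xi(\N\fb)$. For $\chi\in\{\xi,\xi'\}$, we put $\mathcal{E}(\chi)=\prod_{\ell\mid M}(1-\chi(\ell)\ell^{m-1})$ and
\[
A_n(\chi)=\sum_a\chi(a)a^{m-1}\beta_r(a/M_n),\qquad X_n(\chi)=\sum_b\chi(b)b^{m-1}\kappa(1-\zeta_{M_n}^b).
\]
Here and below, $a,b,c$ run over the integers between $0$ and $M_n$ which are prime to $M$.

By \eqref{eq:real} and \eqref{eq:Kersey} at level $M_n$, we have
\begin{multline*}
r\kappa(V_{M_n}(c))-\kappa(V_{M_n}(rc))\\
=-3\sum_{ab\equiv c\bmod M_n}(\chi_K(a)+\chi_K(b))\,\beta_r(a/M_n)\,\kappa(1-\zeta_{M_n}^b).
\end{multline*}
This is an identity of $\Z_p$-valued characters with integer coefficients. We multiply it by $\xi(c)c^{m-1}$ and sum over $c$. Since $\xi(r)=1$, we obtain, modulo $p^n$,
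\begin{equation}\label{eq:moment}
(r-r^{1-m})\sum_c\xi(c)c^{m-1}\kappa(V_{M_n}(c))\equiv-3\bigl(A_n(\xi')X_n(\xi)+A_n(\xi)X_n(\xi')\bigr).
\end{equation}

Let $n$ tend to infinity. The equality $L(s,\psi)=L(s,\xi)L(s,\xi')$ holds Euler factor by Euler factor. So by \eqref{eq:z}, the sum on the left tends to $\mathcal{E}(\xi)\mathcal{E}(\xi')z_m(\psi)$. By \eqref{eq:cycEuler}, $X_n(\chi)$ tends to $\mathcal{E}(\chi)\Xc_m(\chi)$. Finally, we have
\begin{equation}\label{eq:Bern}
\lim_{n\to\infty}A_n(\chi)=(r-r^{1-m})\,\mathcal{E}(\chi)\,\frac{B_{m,\chi}}{m}.
\end{equation}
This is the usual moment formula for the regularized Bernoulli measure, cf.\ \cite[Theorem 12.2]{Wa97}. To check it for every $p$, write $ra=a'+k_aM_n$ with $0<a'<M_n$. Expanding $a'^m$ modulo $M_n^2$ and summing against $\chi(a')=\chi(a)$ gives
\[
(r^m-1)\cdot\frac{1}{M_n}\sum_a\chi(a)a^m\equiv mr^{m-1}\sum_a\chi(a)a^{m-1}k_a\bmod M_n.
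\]
Now $M_n^{-1}\sum_a\chi(a)a^m$ tends to $\mathcal{E}(\chi)B_{m,\chi}$ and $\sum_a\chi(a)a^{m-1}$ tends to $0$. As $\beta_r(a/M_n)=k_a-(r-1)/2$, formula \eqref{eq:Bern} follows.

By parity, $B_{m,\xi'}=0$. We divide the limit of \eqref{eq:moment} by the nonzero number $(r-r^{1-m})\mathcal{E}(\xi)\mathcal{E}(\xi')$ and obtain the assertion.
\end{proof}

Next we compute the zeta integral of an order. We identify $\Pic(O)$ with $\widehat{K}^\times/K^\times\widehat{O}^\times$. For genus characters, the following computation is a form of the formula of Kaneko--Mizuno \cite{KM20}; see Ibukiyama \cite{Ib} for an ad\`elic treatment.

\begin{lmm}\label{lmm:order}
For every character $\psi$ of $\Pic(O)$, there is a nonzero algebraic integer $C_m(O,\psi)$ such that
\[
\sum_{L\in\Pic(O)}\psi(L)^{-1}\Xe_m(L)=w_O\,C_m(O,\psi)\,z_m(\psi).
\]
If $\psi=\psi_{d_1,d_2}$ and $D=d_1d_2f^2$, then $C_m(O,\psi)=C_m(d_1,d_2,f)$.
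\end{lmm}

\begin{proof}
By Lemma \ref{lmm:action} and Proposition \ref{prp:z}, the left side equals $h_OP_m(1_{\widehat{O}},\psi)z_m(\psi)$. The volume of $\widehat{O}^\times$ is $w_O/h_O$. Fix a prime $\ell$, and put
\[
O_k=\Z_\ell+\ell^k(O_K\otimes\Z_\ell),\qquad J_k=\mathrm{vol}(O_k^\times)^{-1}\int_{O_k\cap(K\otimes\Q_\ell)^\times}\psi(g)|g|^s\,dg.
\]
Let $L_\ell$ be the Euler factor of $L(s,\psi)$ above $\ell$. The formula then holds with $C_m(O,\psi)$ equal to the product over $\ell$ of the values of $J_k/L_\ell$ at $s=1-m$, where $O\otimes\Z_\ell=O_k$.

The character $\psi$ is trivial on $\widehat{\Q}^\times=\Q^\times\widehat{\Z}^\times$, so $\psi(\bar g)=\psi(g)^{-1}$. Let $k_0$ be minimal with $\psi(O_{k_0}^\times)=1$. If $k_0>0$, then $\psi$ ramifies at every prime above $\ell$. Hence
\[
L_\ell^{-1}=1-a_\ell\ell^{-s}+\delta_\ell\ell^{-2s}
\]
with $a_\ell$ an algebraic integer, where $\delta_\ell=\chi_K(\ell)$ if $k_0=0$, and $a_\ell=\delta_\ell=0$ if $k_0>0$.

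We have $J_k=0$ for $k<k_0$. For $k\geq1$, the ring $O_k$ is the disjoint union of $O_k^\times$ and $\ell O_{k-1}$. Therefore
\[
J_k=1+[O_{k-1}^\times:O_k^\times]\,\ell^{-2s}J_{k-1}\qquad(k\geq\max(1,k_0)),
\]
where the index is $\ell-\chi_K(\ell)$ for $k=1$ and $\ell$ for $k\geq2$. In both cases $J_{k_0}=L_\ell$. Put $S_e=\sum_{0\leq j\leq e}\ell^{j(1-2s)}$, which is $0$ for $e<0$. Induction on $e=k-k_0$ gives
\begin{equation}\label{eq:local}
J_k/L_\ell=S_e-a_\ell\ell^{-s}S_{e-1}+\delta_\ell\ell^{-2s}S_{e-2}.
\end{equation}
At $s=1-m$, this is an algebraic integer congruent to $1$ modulo $\ell$, and it equals $1$ for almost all $\ell$. This proves the first assertion.

The conductor of $\psi$ is generated by $f_\psi\coloneqq\prod_\ell\ell^{k_0}$. Indeed, $O_k^\times=\Z_\ell^\times(1+\ell^kO_0)$ for $k\geq1$, so it suffices to see that the conductor is generated by a rational integer. It is stable under conjugation. Its exponent at a prime $\fl$ ramified in $K/\Q$ is even, because a unit congruent to $1$ modulo $\fl^{2k}$ lies in $\Z_\ell^\times(1+\fl^{2k+1})$.

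Now let $\psi=\psi_{d_1,d_2}$. Its induction to $G_\Q$ is $\chi_{d_1}\oplus\chi_{d_2}$, so comparing conductors gives $|d_1d_2|=d_Kf_\psi^2$. Thus $e$ is the $\ell$-adic valuation of $f$. Comparing Euler factors gives $a_\ell=\chi_{d_1}(\ell)+\chi_{d_2}(\ell)$ and $\delta_\ell=\chi_{d_1}(\ell)\chi_{d_2}(\ell)$. So \eqref{eq:local} at $s=1-m$ is the $\ell$-factor of $C_m(d_1,d_2,f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Combine Lemma \ref{lmm:order} with Theorem \ref{thm:torsion} (2), taking $\xi=\chi_{d_1}$ and $\xi'=\chi_{d_2}$.
\end{proof}

\subsection{Non-vanishing and the converse}\label{3.2}

For an ideal $\ff$ of $O_K$, let $G=\gal(K(\ff p^\infty)/K)$ and $\Omega=\Z_p[[G]]$. Put
\[
\fh^1=\varprojlim_FO_F[1/p]^\times\otimes\Z_p,\qquad\fh^2=\varprojlim_F\Pic(O_F)\otimes\Z_p,
\]
where $F$ runs over the finite extensions of $K$ in $K(\ff p^\infty)$. Let $\fz\subset\fh^1$ be the module of elliptic units of \cite[\S15.5]{Ka04}. For $\fa$ prime to $6\ff p$, the $(-12)$-th power of Kato's elliptic unit of tame level $\ff$ is the norm-compatible system $\boldsymbol{\theta}_\fa\coloneqq(\theta_\fa(1,\ff p^n))_{n\gg0}$. We use the following two results, both valid for every prime $p$.

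\begin{thm}[Rubin, Johnson-Leung--Kings {\cite{JLK}}; see {\cite[Theorem 2.1]{BT}}]\label{thm:MC}
The $\Omega$-modules $\fh^2$ and $\fh^1/\fz$ are torsion, and they have the same length at every height one prime not containing $p$.
\end{thm}

\begin{thm}[Soul\'e {\cite{So79}}; see {\cite[Theorem VI.8.2]{We13}} for $p=2$]\label{thm:Soule}
If $F$ is a totally imaginary number field and $S$ is a finite set of primes containing those above $p$, then $H^2(O_{F,S},\Q_p(m))=0$ for $m\geq2$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:torsion} (3)]
We follow the descent argument of Kings \cite[\S5]{Ki01} and Ishii \cite[\S4]{Is23}. Let $\ff$ be the prime-to-$p$ part of the conductor of $\psi$, $S$ the set of primes dividing $\ff p$, and $\rho=\psi\varepsilon^{m-1}$. Let $\fq$ be the kernel of the homomorphism $\Omega\to\overline{\Q}_p$ induced by $\rho^{-1}$. Then $\Omega_\fq$ is a two-dimensional regular local ring whose residue field $k$ is finite over $\Q_p$.

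Let $G_K$ act on $\Omega$ by the inverse of the tautological character, and put $\mathcal{C}=R\Gamma(O_{K,S},\Omega(1))$. Since $K$ has no real place, $\mathcal{C}$ is perfect and its formation commutes with change of coefficients \cite[Proposition 1.6.5]{FK06}. Thus
\[
\mathcal{C}_\fq\otimes^{\mathbb{L}}k=R\Gamma(O_{K,S},k(\psi)(m)).
\]
This complex has no $H^0$. It has no $H^2$ by Theorem \ref{thm:Soule}, applied to the field cut out by $\psi$. Its $H^1$ is then one-dimensional by Tate's Euler characteristic formula. Hence $\mathcal{C}_\fq\cong\Omega_\fq[-1]$.

Shapiro's lemma and the Kummer sequence give maps $\fh^j\to H^j(\mathcal{C})$ for $j=1,2$. Their kernels and cokernels come from divisors and Brauer groups at $S$. They are therefore subquotients of direct sums, over $v\in S$, of modules on which the decomposition group $G_v$ acts trivially. As $\rho$ has infinite order on each $G_v$, they vanish at $\fq$. So $\fh^2_\fq=0$, the module $\fh^1_\fq$ is free of rank one, and
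\[
\fh^1_\fq\otimes k=H^1(O_{K,S},k(\psi)(m)).
\]

Elliptic units whose tame level is a proper divisor $\mathfrak{g}$ of $\ff$ vanish at $\fq$, since $\rho$ is nontrivial on $\gal(K(\ff p^\infty)/K(\mathfrak{g}p^\infty))$. So $\fz_\fq$ is generated by the $\boldsymbol{\theta}_\fa$. By \eqref{eq:artin}, they satisfy $(\N\fa-\sigma_\fa)\boldsymbol{\theta}_\fb=(\N\fb-\sigma_\fb)\boldsymbol{\theta}_\fa$. Fix $\fa\neq O_K$. The image of $\N\fa-\sigma_\fa$ in $k$ is $\N\fa-\psi(\fa)^{-1}\N\fa^{1-m}\neq0$, so $\boldsymbol{\theta}_\fa$ alone generates $\fz_\fq$. By Theorem \ref{thm:MC}, the support of $\fh^1_\fq/\Omega_\fq\boldsymbol{\theta}_\fa$ contains no prime of height one. Krull's principal ideal theorem shows that $\boldsymbol{\theta}_\fa$ generates $\fh^1_\fq$.

The image of $\boldsymbol{\theta}_\fa$ in $H^1(O_{K,S},k(\psi)(m))$ is therefore nonzero. Its restriction to $G_{\Kab}$ is still nonzero: the abelian group $\Gamma$ acts on $k(\psi)(m)$ by a nontrivial character, so $H^1(\Gamma,k(\psi)(m))=0$. By the definition of the Shapiro isomorphism, this restriction is
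\[
\lim_{n\to\infty}\sum_{\fb\in\Cl(\ff p^n)}\psi(\fb)\,\N\fb^{m-1}\,\kappa(\sigma_\fb\theta_\fa(1,\ff p^n)).
\]
By \eqref{eq:artin} and \eqref{eq:z}, it is a scalar multiple of $z_m(\psi)$. Hence $z_m(\psi)\neq0$.

If $\psi$ does not extend to $G_\Q$, then $e_\psi$ kills every cyclotomic element by Lemma \ref{lmm:action}. So $P_m(\phi,\psi)=0$ for such $\psi$ whenever $\Xe_m(\phi)$ is cyclotomic. The converse follows from assertions (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2) and (3)]
For a character $\psi$ of $\Pic(O)$, put $y_\psi=\sum_L\psi(L)^{-1}\Xe_m(L)$. By Lemma \ref{lmm:order} and Theorem \ref{thm:torsion} (3), the $h_O$ vectors $y_\psi$ are nonzero and lie in distinct eigenspaces. This gives the linear independence.

If $\psi$ extends to $G_\Q$, then $\psi(g)=\psi(\bar g)=\psi(g)^{-1}$, so $\psi$ is a genus character. Conversely, genus characters extend. Hence a combination of the $y_\psi$ is cyclotomic exactly when it involves only genus characters, which proves (2). The characteristic function of one class is constant on genera if and only if $\Pic(O)^2=1$. In that case the formula in (3) follows from (1) by Fourier inversion.
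\end{proof}

\begin{rmk}
Let $L$ be a fractional ideal of $O_K$, and let $t\in K/L$ have annihilator $\ff$. Then $t+\widehat{L}=g(1+\widehat{\ff})$ for some id\`ele $g$. So $P_m(1_{t+\widehat{L}},\psi)$ is a nonzero multiple of $\prod_{\fl\mid\ff}(1-\psi(\fl)\N\fl^{m-1})$ if $\psi$ factors through $\Cl(\ff)$, and is zero otherwise. By Theorem \ref{thm:torsion} (3), the character attached to $(E_L,t)$ is cyclotomic if and only if $K(\ff)$ is abelian over $\Q$.
\end{rmk}

\begin{ex}
The following statements hold for every prime $p$. For $D=-12$, we have $\Xe_m(\Z[\sqrt{-3}])=\frac13(1+2^{2m-1})\,\Xe_m(\Z[\zeta_3])$.

For $D=-20$, let $L_+$ be the principal class and $L_-$ the other class. From $B_2=\frac16$, $B_{2,\chi_5}=\frac45$, $B_{3,\chi_{-20}}=90$ and $B_{3,\chi_{-4}}=\frac32$ we get
\begin{align*}
\Xe_2(L_\pm)&=-\tfrac14\,\Xc_2(\chi_{-20})\mp\tfrac65\,\Xc_2(\chi_{-4}),\\
\Xe_3(L_\pm)&=-90\,\Xc_3(1)\mp\tfrac32\,\Xc_3(\chi_5).
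\end{align*}

For $D=-23$, none of the three characters $\Xe_m(L)$ is cyclotomic. Their only cyclotomic combinations are the multiples of their sum.
\end{ex}

\subsection{Proofs of corollaries}\label{3.3}

First, suppose that $p\nmid2d_K$. We identify $\gal(K(\mu_{p^\infty})/K)$ with $\Z_p^\times$, write $\sigma_a$ for the element corresponding to $a$, and let $\Lambda$ be the completed group ring over $\Z_p$. We use additive notation in the $\Lambda$-module
\[
\mathcal{U}\coloneqq\varprojlim_nO_{K(\mu_{p^n})}[1/p]^\times\otimes\Z_p.
\]
Let $\fa$ be an ideal of $O_K$ prime to $d_Kp$, and $r=\N\fa$. Then $\mathcal{U}$ contains $\boldsymbol{\zeta}$, $\boldsymbol{c}^{(1)}=(1-\zeta_{p^n})_n$ and
\[
\boldsymbol{c}^{(d_K)}=\bigl(\N_{\Q(\mu_{d_Kp^n})/K(\mu_{p^n})}(1-\zeta_{d_Kp^n})\bigr)_n,\quad
\boldsymbol{u}_\fa=\bigl(\N_{K(p^n)/K(\mu_{p^n})}\theta_\fa(p^{-n},O_K)\bigr)_n.
\]
We also need the regularized Stickelberger elements in $\Lambda$ given by
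\[
\boldsymbol{s}=\Bigl(\sum_{\substack{a\bmod p^n\\p\nmid a}}\beta_r\Bigl(\frac{a}{p^n}\Bigr)\sigma_a^{-1}\Bigr)_n,\qquad
\boldsymbol{s}_K=\Bigl(\sum_{\substack{a\bmod d_Kp^n\\p\nmid a}}\chi_K(a)\beta_r\Bigl(\frac{a}{d_Kp^n}\Bigr)\sigma_a^{-1}\Bigr)_n.
\]

\begin{cor}\label{cor:Iwasawa}
With $t_\fa$ as in \eqref{eq:t}, the following equality holds in $\mathcal{U}$:
\[
\boldsymbol{u}_\fa=-3\bigl(\boldsymbol{s}_K\,\boldsymbol{c}^{(1)}+(1-\sigma_{-1})\,\boldsymbol{s}\,\boldsymbol{c}^{(d_K)}\bigr)+t_\fa\,\boldsymbol{\zeta}.
\]
\end{cor}

Under the anti-equivariant isomorphism $\mathcal{U}\cong H^1(O_K[1/p],\Lambda(1))$ of \cite[\S2.3]{IG}, the reduction of this equality modulo $\Z_p\boldsymbol{\zeta}$ is \cite[Theorem 3.4]{IG}. The term $t_\fa$ is nonzero, for instance, whenever $\fa$ is generated by a rational integer greater than one.

\begin{proof}
We apply Theorem \ref{thm:exact} with $M=p^n$ and $M'=d_Kp^n$, using Remark \ref{rmk:even} if $r$ is even. Signs disappear after tensoring with $\Z_p$.

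We start with the root of unity. Since $\gamma\equiv1\bmod p^n$ and $\gamma\bar{\gamma}=1$, we have $\gamma-\bar{\gamma}\equiv2\log_p\gamma\bmod p^{2n}$. Moreover,
\[
\log_p\gamma=[K(p^n):K(\mu_{p^n})]\log_p(\fa/\bar{\fa})=\frac{h_K}{w_K}\,p^n\Bigl(1-\frac{\chi_K(p)}{p}\Bigr)\log_p(\fa/\bar{\fa}).
\]
So $3r\lambda(\gamma)$ is congruent modulo $p^n$ to the first term of $t_\fa$.

Next, we split the product in Theorem \ref{thm:exact} according to the summands $\chi_K(a)$ and $\chi_K(b)$. The product of the $1-\zeta_{M'}^b$ over $b\equiv c\bmod p^n$ is $1-\zeta_{p^n}^c$, so the first part is $-3\boldsymbol{s}_K\boldsymbol{c}^{(1)}$. The sum of the $\beta_r(a/M')$ over $a\equiv c\bmod p^n$ is $\beta_r(c/p^n)$, and $b\mapsto-b$ reverses the sign of $\chi_K(b)$. So the second part is
\[
-3\boldsymbol{s}\bigl(\boldsymbol{c}^{(d_K)}-\sigma_{-1}\overline{\boldsymbol{c}^{(d_K)}}\bigr),
\]
where the bar denotes complex conjugation. At level $n$, the element $\boldsymbol{c}^{(d_K)}$ is a product of $\varphi(d_K)/2$ factors $1-\zeta_{M'}^b$ with $b\equiv1\bmod p^n$. Dividing such a factor by its conjugate gives $-\zeta_{M'}^b$, whose $p$-primary component is $\zeta_{p^n}^{1/d_K}$. Hence
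\[
\boldsymbol{c}^{(d_K)}-\sigma_{-1}\overline{\boldsymbol{c}^{(d_K)}}=(1-\sigma_{-1})\boldsymbol{c}^{(d_K)}-\frac{\varphi(d_K)}{2d_K}\boldsymbol{\zeta}.
\]

It remains to show that $\boldsymbol{s}\boldsymbol{\zeta}=r(1-\frac1p)(\log_pr)\boldsymbol{\zeta}$. For $0<a<p^n$ prime to $p$, write $ra=a'+k_ap^n$ with $0<a'<p^n$. Since $a\mapsto a'$ is a permutation, we have $r^{\varphi(p^n)}\prod_a\bigl(1-k_ap^n/(ra)\bigr)=1$. Taking logarithms gives
\[
\sum_ak_aa^{-1}\equiv r\Bigl(1-\frac1p\Bigr)\log_pr\bmod p^n.
\]
As $\beta_r(a/p^n)=k_a-(r-1)/2$ and $\sum_aa^{-1}\equiv0\bmod p^n$, this is the required equality.
\end{proof}

Finally, let $p$ be arbitrary again.

\begin{proof}[Proof of Corollary \ref{cor:Cohen}]
Write $D=-d_Kf^2$. We apply Theorem \ref{thm:main} (1) to each $O'$ with $(d_1,d_2)=(-d_K,1)$. Since $-B_{m,\chi_K}/m=L(1-m,\chi_K)$, the left side is $3\Xc_m(1)$ multiplied by
\[
L(1-m,\chi_K)\sum_{t\mid f}t^{m-1}C_m(-d_K,1,f/t)=L(1-m,\chi_K)\sum_{ac\mid f}\mu(a)\chi_K(a)a^{m-1}c^{2m-1}.
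\]
The equality here is M\"obius inversion, and the last expression is the definition of $H(m,|D|)$ in \cite{Co75}.
\end{proof}

\end{document}
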